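\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Ham}{\mathcal{H}^{+}}
\newcommand{\BC}{\mathcal{B}\times\mathcal{C}}
\newcommand{\ort}{(\mathcal{B}\times\bar{\mathcal{C}})^{\mathrm{ort}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Schlesinger Transformations and Symmetry]{A Proof by Symmetry that Discrete Schlesinger Transformations are Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dzhamay, Sakai, and Takenawa showed that an elementary Schlesinger transformation of a Fuchsian system, written in terms of eigenvectors of the residue matrices, is generated by an explicit logarithmic discrete Hamiltonian. We give a short proof of this theorem. The Hamiltonian is invariant under a change of basis, so by Noether's theorem it conserves the residue at infinity. Liouville's theorem then turns this conservation law into the Lax equation, and the two difficult partial derivatives of the Hamiltonian are never needed. We also recover all the explicit evolution equations, and show that the same argument gives a Hamiltonian for transformations of arbitrary rank.
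\end{abstract}

\maketitle

\section{Introduction}

A Fuchsian system is not determined by its monodromy. One can move its poles, which leads to the differential equations of L.~Schlesinger \cite{Sch12}. One can also shift its characteristic indices by integers, which leads to the \emph{Schlesinger transformations} studied by M.~Jimbo and T.~Miwa \cite{JM81}. Deformations of the first kind were put in Hamiltonian form by M.~Jimbo, T.~Miwa, Y.~M\^ori, and M.~Sato \cite{JMMS80}, with right and left eigenvectors of the residue matrices as canonical coordinates.

The discrete counterpart of that result is the main theorem of A.~Dzhamay, H.~Sakai, and T.~Takenawa \cite{DST13}. They wrote an \emph{elementary} Schlesinger transformation explicitly in the same coordinates and found its generating function, the \emph{discrete Hamiltonian} $\Ham$. Their evolution equations were extended to rank two in \cite{DT14}, and the resulting description of difference Painlev\'e equations is used in \cite{DT18,MNR26}. Related generating functions are known for the Gaudin magnet \cite{HKR01}, for refactorization maps \cite{Dzh07}, and for discrete Painlev\'e equations \cite{MNS20}. The symplectic nature of such modifications of bundles is discussed in \cite{LOZ03}.

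The only proof of the theorem on $\Ham$ that we know is the original one, and it consists of three computations. The relations between the old and the new residues are first solved for half of the variables. Next, $\Ham$ is differentiated and the two sets of formulas are matched. Finally, these formulas are inverted and compared with the evolution equations, which come from a separate elimination. Most of the work concerns two vectors that enter nearly every term of $\Ham$.

Our aim is to replace these computations by a symmetry argument, and we proceed in three steps. First, by Liouville's theorem, the Lax equation follows from one condition at each finite pole together with conservation of the residue at infinity. Second, the conditions at the finite poles involve only those derivatives of $\Ham$ that come from a single logarithm, while the condition at infinity is Noether's conservation law for the evident $\mathrm{GL}_m$-invariance of $\Ham$. Thus the gradient of $\Ham$ solves the Lax equation. Third, the converse only asks that the solution be unique, and this can be seen without finding it.

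We prove all the results of Sections 3 and 4 of \cite{DST13} and assume none of them. The reductions to Painlev\'e equations given there are applications, and we do not revisit them. The rank-one formulas below, including $\Ham$ and its domain, are those of \cite{DST13}. Our two tools are classical, and what is new is their use in this proof.

Section~\ref{sec:prelim} fixes notation and proves the two lemmas. Section~\ref{sec:sch} treats the evolution equations, and Section~\ref{sec:ham} contains the proof of the main theorem. Section~\ref{sec:examples} gives an example that clarifies its hypotheses and extends it to higher rank. We end with a brief summary.

\section{Preliminaries}\label{sec:prelim}

\subsection{Fuchsian Systems and the Decomposition Space}
Fix distinct points $z_1,\dots,z_n\in\mathbb C$ and consider the system
\begin{equation}\label{eq:fuchs}
\frac{dY}{dz}=A(z)Y,\qquad A(z)=\sum_{i=1}^n\frac{A_i}{z-z_i},
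\end{equation}
with $m\times m$ matrices $A_i$. Its residue at infinity is $A_\infty=-\sum_iA_i$. A diagonalizable $A_i$ with nonzero eigenvalues $\theta_i^1,\dots,\theta_i^{r_i}$ factors as
\[
A_i=B_iC_i=\sum_j b_{i,j}\,c_i^j,\qquad C_iB_i=\Theta_i=\diag(\theta_i^1,\dots,\theta_i^{r_i}),
\]
where $b_{i,j}$ are the columns of $B_i$ and $c_i^j$ are the rows of $C_i$. (We omit the dagger that marks rows in \cite{DST13}.)

The \emph{decomposition space} $\BC$ consists of all collections $(B,C)=(B_i,C_i)_{i=1}^n$ of matrices of these sizes, and it carries the symplectic form $\sum_i\tr(dC_i\wedge dB_i)$. The \emph{orthogonality conditions} $C_iB_i=\Theta_i$ cut out a subset $(\BC)_\Theta$. By a \emph{rescaling} we mean a substitution $(b_{i,j},c_i^j)\mapsto(b_{i,j}/t_i^j,\;t_i^jc_i^j)$ with arbitrary $t_i^j\ne0$. It preserves $(\BC)_\Theta$ and each $A_i$. The sign $\sim$ denotes equality up to a nonzero scalar factor.

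\subsection{Elementary Schlesinger Transformations}
The substitution $\bar Y=R(z)Y$ replaces $A(z)$ by the matrix $\bar A(z)$ determined by the \emph{Lax equation}
\begin{equation}\label{eq:lax}
\bar A(z)R(z)=R(z)A(z)+\frac{dR}{dz}.
\end{equation}
An elementary Schlesinger transformation is a rational substitution of this kind that keeps the form \eqref{eq:fuchs} and, for some $\alpha\ne\beta$, changes the indices by
\[
\bar\theta_\alpha^\mu=\theta_\alpha^\mu-1,\qquad \bar\theta_\beta^\nu=\theta_\beta^\nu+1,\qquad \bar\theta_i^j=\theta_i^j\ \text{ otherwise}.
\]
The pairs $(\alpha,\mu)$ and $(\beta,\nu)$ are called \emph{special}, and all other pairs $(i,j)$ are \emph{generic}. A prime, as in $B_i'$, $C_i'$, $\Theta_i'$, means that only generic indices are kept. We abbreviate
\[
f=b_{\beta,\nu},\qquad u=b_{\alpha,\mu},\qquad g=\bar c_\beta^\nu,\qquad v=\bar c_\alpha^\mu,\qquad h=c_\alpha^\mu .
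\]

\subsection{Discrete Hamiltonians and their Symmetries}
The \emph{discrete Hamiltonian equations} of a locally holomorphic function $\Ham(B,\bar C)$ are
\begin{equation}\label{eq:ham}
\bar b_{i,j}=\frac{\partial\Ham}{\partial\bar c_i^j},\qquad c_i^j=\frac{\partial\Ham}{\partial b_{i,j}},\qquad\text{that is,}\qquad d\Ham=\sum_i\tr\big(C_i\,dB_i+d\bar C_i\,\bar B_i\big).
\end{equation}
We need two instances of the discrete Noether theorem; see \cite{Log73,MW01} for the general principle.

\begin{lemma}\label{lem:noether}
Suppose that \eqref{eq:ham} holds.
\begin{enumerate}[(i)]
\item If $\Ham$ is invariant under $(B_i,\bar C_i)_i\mapsto(TB_i,\bar C_iT^{-1})_i$ for $T\in\mathrm{GL}_m$ near $I$, then $\sum_i\bar B_i\bar C_i=\sum_iB_iC_i$.
\item If multiplying $b_{i,j}$ (resp.\ $\bar c_i^j$) by $t$ adds $\lambda\log t$ to $\Ham$, then $c_i^jb_{i,j}=\lambda$ (resp.\ $\bar c_i^j\bar b_{i,j}=\lambda$).
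\end{enumerate}
\end{lemma}

\begin{proof}
Putting $dB_i=XB_i$ and $d\bar C_i=-\bar C_iX$ in \eqref{eq:ham} gives $\tr\big(X\sum_i(B_iC_i-\bar B_i\bar C_i)\big)=0$ for every matrix $X$, which proves (i). For (ii), differentiate at $t=1$.
\end{proof}

\subsection{Elementary Divisors}
Let $P\neq0$ be a projector, $Q=I-P$, and $z_0\ne\zeta_0$. Our multipliers are
\begin{equation}\label{eq:R}
R(z)=I+\frac{z_0-\zeta_0}{z-z_0}P=Q+\rho P,\qquad R(z)^{-1}=Q+\rho^{-1}P,\qquad \rho=\frac{z-\zeta_0}{z-z_0}.
\end{equation}
The next lemma is the usual Liouville argument of the dressing method. That the residue at $z_\alpha$ can be traded for the residue at infinity is also remarked in \cite{DST13}.

\begin{lemma}\label{lem:liouville}
Let $z_0=z_\alpha$ and $\zeta_0=z_\beta$. Two matrices $A(z)$, $\bar A(z)$ of the form \eqref{eq:fuchs} satisfy \eqref{eq:lax} provided that
\[
\bar A_iR(z_i)=R(z_i)A_i\quad(i\ne\alpha),\qquad \bar A_\alpha P=PA_\alpha-P,\qquad \sum_i\bar A_i=\sum_iA_i .
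\]
\end{lemma}

\begin{proof}
Put $E=\bar AR-RA-dR/dz$. The first condition removes its simple poles at $z_i$, $i\ne\alpha$. The second removes the coefficient $(z_\alpha-z_\beta)(\bar A_\alpha P-PA_\alpha+P)$ of $(z-z_\alpha)^{-2}$. So $(z-z_\alpha)E$ is entire. At infinity it tends to $\sum_i(\bar A_i-A_i)=0$, and hence $E=0$.
\end{proof}

\section{Schlesinger Transformations}\label{sec:sch}

We start with the residue matrices. The following is \cite[Theorem 3.1]{DST13}, stated for an arbitrary projector as in \cite{DT14}. Put
\[
S_\alpha=\sum_{i\ne\alpha}\frac{z_\beta-z_\alpha}{z_i-z_\alpha}A_i,\qquad S_\beta=\sum_{i\ne\beta}\frac{z_\alpha-z_\beta}{z_i-z_\beta}A_i .
\]

\begin{theorem}\label{thm:residues}
Let $A_i$ be arbitrary matrices, and define $\bar A(z)$ by \eqref{eq:lax} and \eqref{eq:R}. Then $\bar A(z)$ has the form \eqref{eq:fuchs} if and only if $z_0=z_\alpha$, $\zeta_0=z_\beta$, and $PA_\alpha Q=QA_\beta P=0$ for some $\alpha\ne\beta$. In that case $\bar A_i=R(z_i)A_iR(z_i)^{-1}$ for $i\ne\alpha,\beta$, and
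\begin{equation}\label{eq:Abar}
\bar A_\alpha=PA_\alpha-P+A_\alpha Q+PS_\alpha Q,\qquad \bar A_\beta=A_\beta P+P+QA_\beta+QS_\beta P .
\end{equation}
Moreover,
\begin{gather}
\bar A_\alpha P=PA_\alpha-P,\qquad P\bar A_\beta=A_\beta P+P,\label{eq:Prel}\\
\bar A_iR(z_i)=R(z_i)A_i\quad(i\ne\alpha),\qquad Q\bar A_\alpha=A_\alpha Q,\qquad\sum_i\bar A_i=\sum_iA_i .\label{eq:res}
\end{gather}
\end{theorem}

\begin{proof}
In blocks, \eqref{eq:lax} reads
\[
\bar A=PAP+\Big(\frac1{z-\zeta_0}-\frac1{z-z_0}\Big)P+QAQ+\rho\,PAQ+\rho^{-1}QAP .
\]
The block $P\bar AP$ has no new poles exactly when $z_0=z_\alpha$ and $\zeta_0=z_\beta$ for some $\alpha,\beta$. The only possible double poles then come from the last two terms, and their coefficients are nonzero multiples of $PA_\alpha Q$ and $QA_\beta P$. Since $\bar A-A=O(z^{-2})$ at infinity, we obtain the criterion and the last relation in \eqref{eq:res}. Taking residues, and using $PA_\alpha Q=QA_\beta P=0$, gives the formulas for all the $\bar A_i$. The remaining relations follow on multiplying \eqref{eq:Abar} by $P$ or by $Q=R(z_\beta)$.
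\end{proof}

Relations \eqref{eq:Prel} in turn imply $PA_\alpha Q=QA_\beta P=0$, so they may serve as the criterion, as they do in \cite{DST13}. If $P$ has rank one, the criterion says that its rows are left eigenvectors of $A_\alpha$ and its columns are right eigenvectors of $A_\beta$. For $P=fh/(hf)$, relations \eqref{eq:Prel} become $\bar A_\alpha f=\bar\theta_\alpha^\mu f$ and $h\bar A_\beta=\bar\theta_\beta^\nu h$. The other eigenvalues do not move, since at $z_\alpha$ and $z_\beta$ the old and new residues are block triangular with the same $Q$-block. So this multiplier gives the elementary transformation.

We now lift it to the decomposition space, which is \cite[Theorem 3.3]{DST13}. The free constants in that statement are our rescalings, and $A_\infty$ is preserved by \eqref{eq:res}.

\begin{theorem}\label{thm:evolution}
Let $(B,C)\in(\BC)_\Theta$, $hf\ne0$, and $P=fh/(hf)$. Assume that no denominator vanishes in
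\[
G_\alpha=\sum_{j\ne\mu}\frac{b_{\alpha,j}c_\alpha^j}{\bar\theta_\alpha^\mu-\theta_\alpha^j},\qquad G_\beta=\sum_{j\ne\nu}\frac{b_{\beta,j}c_\beta^j}{\bar\theta_\beta^\nu-\theta_\beta^j}.
\]
Put $\bar B_i=R(z_i)B_i$ and $\bar C_i=C_iR(z_i)^{-1}$ for $i\ne\alpha,\beta$, and, with $j$ generic,
\begin{equation}\label{eq:evol}
\begin{aligned}
\bar b_{\alpha,\mu}&=f,&\qquad \bar c_\alpha^\mu&=\frac{h}{hf}\big(\bar\theta_\alpha^\mu I+S_\alpha(I+G_\alpha)Q\big),\\
\bar c_\alpha^j&=c_\alpha^jQ,& \bar b_{\alpha,j}&=\Big(I-\frac{PS_\alpha}{\bar\theta_\alpha^\mu-\theta_\alpha^j}\Big)b_{\alpha,j},\\
\bar c_\beta^\nu&=h,& \bar b_{\beta,\nu}&=\big(\bar\theta_\beta^\nu I+Q(I+G_\beta)S_\beta\big)\frac{f}{hf},\\
\bar b_{\beta,j}&=Qb_{\beta,j},& \bar c_\beta^j&=c_\beta^j\Big(I-\frac{S_\beta P}{\bar\theta_\beta^\nu-\theta_\beta^j}\Big).
\end{aligned}
\end{equation}
Then $\bar B_i\bar C_i=\bar A_i$ and $\bar C_i\bar B_i=\bar\Theta_i$ for all $i$. If the $\bar\theta_i^j$ are distinct for each $i$, then up to rescaling this is the only such factorization with $\bar b_{\alpha,\mu}\sim f$ and $\bar c_\beta^\nu\sim h$.
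\end{theorem}

\begin{proof}
Both identities are clear for $i\ne\alpha,\beta$. For $i=\alpha$, drop the subscript, put $\lambda=\bar\theta^\mu$, and let $j,k\ne\mu$. Since $hQ=0$ and $PA-P=\lambda P$,
\[
\bar B\bar C=\big(\lambda P+PS(I+G)Q\big)+\big(AQ-PSGQ\big)=\bar A .
\]
From $hb_j=0$ we get $Q\bar b_j=b_j$. Together with $Qf=0$ this gives $\bar c^k\bar b_j=\theta^j\delta_{jk}$, $\bar c^kf=0$, $\bar c^\mu f=\lambda$, and
\[
(hf)\,\bar c^\mu\bar b_j=\Big(-\frac{\lambda}{\lambda-\theta^j}+1+\frac{\theta^j}{\lambda-\theta^j}\Big)hSb_j=0 .
\]
For $i=\beta$, read the same lines with all products reversed and with $b\leftrightarrow c$, $f\leftrightarrow h$, $\mu\leftrightarrow\nu$.

In any such factorization, $(\bar A_i)^k=\sum_j(\bar\theta_i^j)^{k-1}\bar b_{i,j}\bar c_i^j$ for $1\le k\le r_i$. For distinct $\bar\theta_i^j$ this Vandermonde system determines each product $\bar b_{i,j}\bar c_i^j$. The product determines its factors up to rescaling: for a generic pair it has trace $\theta_i^j\ne0$, and for a special pair the direction of one nonzero factor is prescribed.
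\end{proof}

\section{Hamiltonian Formulation}\label{sec:ham}

The independent variables are now $(B,\bar C)$, which include $f,u,g,v$. Where $gf$, $gu$, and $vf$ are nonzero, take $R(z)$ as in \eqref{eq:R} with $z_0=z_\alpha$ and $\zeta_0=z_\beta$, and put
\[
P=\frac{fg}{gf},\qquad R_i=R(z_i)\quad(i\ne\alpha),\qquad R_\alpha=I-\frac{ug}{gu}-\frac{fv}{vf},\qquad D_i=\bar C_i'R_iB_i' .
\]
Note that $R_\beta=Q$, $Qf=0$, and $gQ=0$. Inside this open set, the locus $\ort$ is defined by
\begin{equation}\label{eq:ort}
gB_\alpha'=0,\qquad \bar C_\alpha'f=0,\qquad\text{each $D_i$ is diagonal and invertible}.
\end{equation}
On it, $D_\alpha=\bar C_\alpha'B_\alpha'$. With $\kappa=\theta_\beta^\nu-\theta_\alpha^\mu+1$, the Hamiltonian is
\begin{equation}\label{eq:H}
\Ham=\kappa\log(gf)+\theta_\alpha^\mu\log(gu)+(\theta_\alpha^\mu-1)\log(vf)+\sum_{(i,j)\text{ generic}}\theta_i^j\log\big(\bar c_i^jR_ib_{i,j}\big).
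\end{equation}
Its derivatives are taken in the ambient space and then evaluated on the locus.

For the unknowns $(C,\bar B)$ we write $A_i=B_iC_i$ and $\bar A_i=\bar B_i\bar C_i$, and we consider the conditions
\begin{gather}
Q\bar b_{\alpha,\mu}=0,\qquad c_\alpha^\mu Q=0,\label{eq:T}\\
c_i^jb_{i,k}=\theta_i^j\delta_{jk},\qquad \bar c_i^k\bar b_{i,j}=\bar\theta_i^j\delta_{jk},\qquad\text{except when $(i,j)=(\beta,\nu)$ and $k\ne\nu$}.\label{eq:O}
\end{gather}
The first says that $\bar b_{\alpha,\mu}$ is a multiple of $f$ and $c_\alpha^\mu$ is a multiple of $g$. The second is orthogonality with $2(r_\beta-1)$ relations left out. The system solved in \cite{DST13} is \eqref{eq:res}, \eqref{eq:T}, \eqref{eq:O} together with those relations, so the next theorem applies to each of its solutions. We return to the omitted relations in Section~\ref{sub:omitted}.

\begin{theorem}\label{thm:main}
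Let $(B,\bar C)\in\ort$. The following conditions on $(C,\bar B)$ are equivalent:
\begin{enumerate}[(a)]
\item the discrete Hamiltonian equations \eqref{eq:ham} for the function \eqref{eq:H};
\item the Lax equation \eqref{eq:lax}, together with \eqref{eq:T} and \eqref{eq:O};
\item the residue relations \eqref{eq:res}, together with \eqref{eq:T} and \eqref{eq:O}.
\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). A vector with generic indices occurs in just one logarithm in \eqref{eq:H}. In effect so do $u$ and $v$, because in $\bar c_\alpha^jR_\alpha b_{\alpha,j}$ they appear only multiplied by $gb_{\alpha,j}$ and $\bar c_\alpha^jf$. These factors do not involve $u,v$ and vanish by \eqref{eq:ort}. Hence, with $(i,j)$ generic,
\begin{equation}\label{eq:easy}
\bar b_{i,j}=\frac{\theta_i^j\,R_ib_{i,j}}{\bar c_i^jR_ib_{i,j}},\qquad
c_i^j=\frac{\theta_i^j\,\bar c_i^jR_i}{\bar c_i^jR_ib_{i,j}},\qquad
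\bar b_{\alpha,\mu}=\frac{\bar\theta_\alpha^\mu f}{vf},\qquad
c_\alpha^\mu=\frac{\theta_\alpha^\mu g}{gu}.
\end{equation}
This gives \eqref{eq:T}. It also gives \eqref{eq:O} for $(i,j)\ne(\beta,\nu)$, by \eqref{eq:ort} and the relations $Qf=0$, $gQ=0$, $R_\alpha u\in\mathbb Cf$, $vR_\alpha\in\mathbb Cg$. Multiplying $f$ or $g$ by $t$ changes no $R_i$, so it adds $\theta_\beta^\nu\log t$ or $\bar\theta_\beta^\nu\log t$ to $\Ham$, respectively. Lemma~\ref{lem:noether}(ii) gives the remaining case of \eqref{eq:O}.

We now check the three hypotheses of Lemma~\ref{lem:liouville}.
\begin{itemize}
\item \emph{At $z_i$, $i\ne\alpha$.} By \eqref{eq:easy}, $\bar b_{i,j}\bar c_i^jR_i=R_ib_{i,j}c_i^j$ for generic pairs, and for $(\beta,\nu)$ both sides vanish. Summing over $j$ gives $\bar A_iR_i=R_iA_i$.
\item \emph{At $z_\alpha$.} By \eqref{eq:ort} and \eqref{eq:easy}, $\bar A_\alpha f=(\theta_\alpha^\mu-1)f$ and $gA_\alpha=\theta_\alpha^\mu g$. So $\bar A_\alpha P=PA_\alpha-P$.
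\item \emph{At infinity.} The function $\Ham$ depends only on products of rows of $\bar C$ with columns of $B$, so it is $\mathrm{GL}_m$-invariant. By Lemma~\ref{lem:noether}(i), $\sum_i\bar A_i=\sum_iA_i$.
\end{itemize}
Therefore \eqref{eq:lax} holds.

(b)$\Rightarrow$(c). This is part of Theorem~\ref{thm:residues}.

(c)$\Rightarrow$(a). We have shown that the gradient of $\Ham$ satisfies (c), so it suffices to see that (c) has at most one solution. The special terms drop out of the first two relations in \eqref{eq:res}. Multiplying these relations by $B_i'$ on the right or by $\bar C_i'$ on the left gives
\[
\bar B_i'D_i=R_iB_i'\Theta_i',\quad D_iC_i'=\Theta_i'\bar C_i'R_i\quad(i\ne\alpha),\qquad
Q\bar B_\alpha'D_\alpha=B_\alpha'\Theta_\alpha',\quad D_\alpha C_\alpha'Q=\Theta_\alpha'\bar C_\alpha' .
\]
This determines $\bar B_i'$ and $C_i'$ for $i\ne\alpha$ and, with \eqref{eq:T}, also $Q\bar B_\alpha$ and $C_\alpha Q$. The products $v\bar B_\alpha$ and $C_\alpha u$ are prescribed by \eqref{eq:O}. Since the right and left kernels of $Q$ are spanned by $f$ and $g$, and $vf,gu\ne0$, the matrices $\bar B_\alpha$ and $C_\alpha$ are determined. The last relation in \eqref{eq:res} now determines $K=\bar b_{\beta,\nu}g-fc_\beta^\nu$. Finally, $Kf=(gf)\bar b_{\beta,\nu}-\theta_\beta^\nu f$ determines $\bar b_{\beta,\nu}$, and then $K$ determines $c_\beta^\nu$.
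\end{proof}

Because we reached the Lax equation itself, the Hamiltonian equations need not be inverted to identify the dynamic. The following is \cite[Lemma 4.3]{DST13}.

\begin{corollary}\label{cor:same}
Assume that the $\bar\theta_i^j$ are distinct for each $i$ and that $\bar\theta_\alpha^\mu\ne0$. Let $(B,C)\in(\BC)_\Theta$ and $(\bar B,\bar C)\in(\BC)_{\bar\Theta}$. Then $(B,\bar C)$ lies in $\ort$ and \eqref{eq:ham} holds if and only if $hf\ne0$ and $(\bar B,\bar C)$ is a rescaling of the point given by Theorem~\ref{thm:evolution}.
\end{corollary}

\begin{proof}
In either case $\bar b_{\alpha,\mu}\sim f$ and $g\sim h$, so the two definitions of $P$ agree. The ``only if'' part follows from (a)$\Rightarrow$(b) and the uniqueness in Theorem~\ref{thm:evolution}. The ``if'' part follows from (b)$\Rightarrow$(a) once we know that $(B,\bar C)\in\ort$. Orthogonality gives $gu\ne0$, $vf\ne0$, $gB_\alpha'=0$, and $\bar C_\alpha'f=0$. Before rescaling, $D_i=\bar C_i'\bar B_i'=\Theta_i'$ for $i\ne\alpha$ and $D_\alpha=C_\alpha'QB_\alpha'=\Theta_\alpha'$. Rescaling keeps these matrices diagonal and invertible.
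\end{proof}

These assumptions on the indices are in force in \cite{DST13} as well, where the $\theta_i^j$ are taken distinct, the denominators in \eqref{eq:evol} are divided by, and the listed indices are the nonzero eigenvalues.

So far we have not differentiated $\Ham$ in $f$ or $g$. We record these derivatives only to complete the list of formulas. Theorem~\ref{thm:main}, equations \eqref{eq:easy}, and the next corollary together give \cite[Theorems 4.1 and 4.2]{DST13}.

\begin{corollary}\label{cor:closed}
Put $W_i=B_i'\Theta_i'D_i^{-1}\bar C_i'$ and $W=\sum_{i\ne\alpha}\frac{z_\beta-z_\alpha}{z_i-z_\alpha}W_i$. Under the equivalent conditions of Theorem~\ref{thm:main},
\[
\bar b_{\beta,\nu}=(\kappa I-QW)\frac{f}{gf}+(\theta_\alpha^\mu I-W_\alpha)\frac{u}{gu},\qquad
c_\beta^\nu=\frac{g}{gf}(\kappa I-WQ)+\frac{v}{vf}(\bar\theta_\alpha^\mu I-W_\alpha).
\]
\end{corollary}

\begin{proof}
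Vary only $f$ and $g$. Then $dP=(Q\,df\,g+f\,dg\,Q)/(gf)$. Since $gW_\alpha=0$ and $W_\alpha f=0$, the sum in \eqref{eq:H} varies by
\[
\sum_i\tr(W_i\,dR_i)=-\frac{gWQ\,df+dg\,QWf}{gf}-\frac{dg\,W_\alpha u}{gu}-\frac{vW_\alpha\,df}{vf}.
\]
Add the differentials of the first three logarithms and read off the coefficients of $dg$ and $df$.
\end{proof}

\section{Examples}\label{sec:examples}

Nothing above depends on this section.

\subsection{The Omitted Orthogonality Relations}\label{sub:omitted}
The relations left out of \eqref{eq:O} are $c_\beta^\nu B_\beta'=0$ and $\bar C_\beta'\bar b_{\beta,\nu}=0$. They hold by definition on the spaces in Corollary~\ref{cor:same}, but they do not follow from \eqref{eq:ort} and \eqref{eq:ham}. Take $m=3$, $n=2$, $r_\alpha=1$, $r_\beta=2$, and $\nu=1$. With $e_k$ the standard columns and $e^k$ the standard rows, let
\[
f=u=e_1,\qquad b_{\beta,2}=e_2,\qquad g=e^1,\qquad v=e^1+e^2,\qquad \bar c_\beta^2=e^2 .
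\]
This point lies in $\ort$, and Corollary~\ref{cor:closed} gives $c_\beta^1b_{\beta,2}=\theta_\alpha^\mu-1$. Unless $\theta_\alpha^\mu=1$, the system with full orthogonality has no solution here. So \cite[Theorem 4.1]{DST13} should be read, as its proof indicates, as giving the solution whenever one exists. By Theorem~\ref{thm:main}, one exists exactly when the gradient of $\Ham$ satisfies the omitted relations.

\subsection{Transformations of Higher Rank}
Let us lower $s$ indices $\theta_\alpha^\mu$, $\mu\in M$, by one and raise $s$ indices $\theta_\beta^\nu$, $\nu\in N$, by one. All these pairs are now special. Evolution equations for $s=2$ were obtained in \cite{DT14}, but we have not seen a Hamiltonian for $s>1$ in the literature.

Let $f,u$ be the $m\times s$ matrices with columns $b_{\beta,\nu}$, $b_{\alpha,\mu}$, and let $g,v$ be the $s\times m$ matrices with rows $\bar c_\beta^\nu$, $\bar c_\alpha^\mu$. Where $gf$, $gu$, and $vf$ are invertible, put
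\[
P=f(gf)^{-1}g,\qquad R_\alpha=I-u(gu)^{-1}g-f(vf)^{-1}v .
\]
Add to \eqref{eq:ort} the requirement that $gf$ and $\Delta=vPu$ be diagonal. Impose \eqref{eq:T} for all $\mu\in M$, and in \eqref{eq:O} omit the relations with $i=\beta$, $j\in N$, $k\notin N$.

\begin{theorem}
With these conventions, Theorem~\ref{thm:main} holds for
\[
\Ham=\log\frac{\det(gf)}{\det(vf)}+\sum_{(i,j)\text{ special}}\theta_i^j\log\big(\bar c_i^jPb_{i,j}\big)+\sum_{(i,j)\text{ generic}}\theta_i^j\log\big(\bar c_i^jR_ib_{i,j}\big),
\]
which for $s=1$ is the function \eqref{eq:H}.
\end{theorem}

\begin{proof}
Two steps of the proof change. First, let $\Lambda=\diag(\theta_\alpha^\mu)_{\mu\in M}$. In place of the last two formulas in \eqref{eq:easy}, the special columns of $\bar B_\alpha$ form the matrix $Pu\Delta^{-1}\Lambda-f(vf)^{-1}$, and the special rows of $C_\alpha$ form $\Lambda\Delta^{-1}vP$. These satisfy \eqref{eq:T} and \eqref{eq:O}. Since diagonal matrices commute,
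\[
\bar A_\alpha P=Pu\Delta^{-1}\Lambda vP-P=PA_\alpha-P .
\]

Second, instead of multiplying $f$ or $g$ by a scalar, use $f\mapsto f(I+\varepsilon X)$ and $g\mapsto(I+\varepsilon X)g$ with an arbitrary $s\times s$ matrix $X$. These fix $P$ and $R_\alpha$. As $gf$ is diagonal, the derivatives of $\Ham$ at $\varepsilon=0$ are $\sum_\nu\theta_\beta^\nu X_{\nu\nu}$ and $\sum_\nu(\theta_\beta^\nu+1)X_{\nu\nu}$. By \eqref{eq:ham}, this is \eqref{eq:O} for $i=\beta$ and $j,k\in N$.

Lemma~\ref{lem:liouville} and Theorem~\ref{thm:residues} were proved for any rank. The rest of the argument is unchanged, with $\mathbb Cf$ and $\mathbb Cg$ read as the column span of $f$ and the row span of $g$, and ``nonzero'' read as ``invertible''.
\end{proof}

\section{Conclusions}

The theorem of Dzhamay, Sakai, and Takenawa rests on the symmetries of their Hamiltonian. Its homogeneity gives the characteristic indices, its individual logarithms give the conditions at the finite poles, and its $\mathrm{GL}_m$-invariance gives the condition at infinity. By Liouville's theorem the Lax equation contains nothing more. Since the argument does not use the explicit form of the two difficult derivatives, it carries over to projectors of any rank.

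\end{document}
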